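\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}

\title{The Optimal Iteration Complexity of Policy Optimization\\ in Zero-Sum Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Policy optimization is a standard approach to two-player zero-sum Markov games. A long line of work has reduced the number of iterations it needs, but the best possible number has remained unknown. We determine it, up to logarithmic factors, for guarantees that depend at most polylogarithmically on the numbers of states and actions. For horizon $H$ and accuracy $\epsilon\lesssim\sqrt H$, finding an $\epsilon$-Nash equilibrium takes
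\[
\widetilde\Theta\big(H^{13/6}/\epsilon^{2/3}\big)
\]
iterations, in both the infinite-horizon discounted setting and the finite-horizon episodic setting. The upper bound is attained by a deterministic, symmetric method that sees only marginalized Q-functions. The lower bound holds for every randomized method, even if each iteration reveals the entire Markov decision process that each player faces against the other's policy. It therefore covers policy gradient, actor-critic and best-response methods alike.
\end{abstract}

\section{Introduction}

Policy optimization methods improve a policy using feedback evaluated at the current iterate. For a single agent they enjoy guarantees that do not deteriorate with the size of the problem. Natural policy gradient, for example, finds an $\epsilon$-optimal policy in $\tO(H^2/\epsilon)$ iterations, where $H$ is the horizon \cite{AKLM}. We call a bound \emph{dimension-free} if it depends at most polylogarithmically on the numbers of states and actions.

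\subsection{The speed of policy optimization in competitive RL}

Two-player zero-sum Markov games \cite{Shapley} are the basic model of competitive reinforcement learning (RL). Early finite-time guarantees for policy optimization in these games were large polynomials \cite{DFG,Wei}. Cen, Chi, Du and Xiao \cite{CCDX} brought the complexity of single-loop symmetric methods down to $\tO(|\cS|H^5/\epsilon)$ for discounted games, where $H=1/(1-\gamma)$, and to $\tO(H^3/\epsilon)$ for episodic games. Nested-loop methods attain $\tO(H^3/\epsilon)$ in the discounted setting too \cite{CWC}.

It has not been clear where this progression ends. Value iteration solves about $H$ matrix games at each state, one after another. A single-loop method might share work among these games and so match the single-agent rate. Lower bounds for matrix games give only about $(H/\epsilon)^{2/3}$ and do not exclude this. We ask:
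\begin{center}\emph{How many iterations does the fastest policy optimization method need?}\end{center}

\subsection{Our contributions}

We answer this question in the dimension-free regime, for both discounted and episodic games.
\begin{itemize}
\item \textbf{Upper bound.} A deterministic method finds an $\epsilon$-Nash equilibrium (NE) in $\tO(H^{13/6}/\epsilon^{2/3})$ iterations, for every $\epsilon\le H$. A variant that stores only vectors needs $\tO(H^{5/2}/\epsilon)$ iterations.
\item \textbf{Lower bound.} For $\epsilon\lesssim\sqrt H$, every method needs $\widetilde\Omega(H^{13/6}/\epsilon^{2/3})$ iterations on games of size polynomial in $H/\epsilon$. The method may use randomness, unlimited computation, exact policy gradients and exact best responses.
\end{itemize}
Both proofs produce the rate as a product
\[
H\ \times\ \sqrt H\ \times\ (H/\epsilon)^{2/3}.
\]
There are $H$ Bellman backups, each consists of $\sqrt H$ subproblems, and each subproblem costs as much as a matrix game with relative accuracy $\epsilon/H$. The lower bound forces all these subproblems to be solved in sequence. Table~\ref{tab} gives a comparison with earlier rates.

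\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Setting & Reference & Iterations & Single loop\\
\midrule
Discounted & Wei et al.\ \cite{Wei} & $|\cS|^3H^9/\epsilon^2$ & yes\\
Discounted & Cen et al.\ \cite{CCDX} & $|\cS|H^5/\epsilon$ & yes\\
Discounted & Cen, Wei and Chi \cite{CWC} & $H^3/\epsilon$ & no\\
Episodic & Zhang et al.\ \cite{Zhang} & $H^4/\epsilon$ & yes\\
Episodic & Cen et al.\ \cite{CCDX} & $H^3/\epsilon$ & yes\\
Both & Value iteration with the solver of \cite{KOS2} & $H^{7/3}/\epsilon^{2/3}$ & no\\
\midrule
Both & \textbf{This work}, vector variant & $H^{5/2}/\epsilon$ & no\\
Both & \textbf{This work}, upper bound & $H^{13/6}/\epsilon^{2/3}$ & no\\
Both & \textbf{This work}, lower bound & $H^{13/6}/\epsilon^{2/3}$ & any method\\
\bottomrule
\end{tabular}
\caption{Representative iteration complexities for an $\epsilon$-NE, without logarithmic factors.}
\label{tab}
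\end{table}

\subsection{Related works}

\paragraph{Matrix games.} Mirror-prox \cite{Nem} solves a matrix game with $\tO(1/\epsilon)$ matrix-vector products. Karmarkar, O'Carroll and Sidford improved this to $\tO(\epsilon^{-8/9})$ \cite{KOS1} and then to $\tO(\epsilon^{-2/3})$ \cite{KOS2}, matching the lower bound of Kornowski and Shamir \cite{KS} for deterministic algorithms. We borrow their central idea: a step that fails a smoothness test improves a model of the matrix in Frobenius norm. Like them, we use an inexact proximal outer loop \cite{SS}. What is new in our solver is its adaptation to variance, through a weighted envelope of the iterates.

\paragraph{Markov games.} Beyond Table~\ref{tab}, there are instance-dependent linear rates \cite{SLY} and recent studies of symmetric methods \cite{YLi} and networked games \cite{Ma}. Variance is a standard tool for sharpening sample complexity \cite{AMK,LCWC}; we use it in a noiseless problem. Our extraction of stationary policies follows the monotonicity technique of \cite{SWYY}. If polynomial dependence on the dimension is allowed, the dependence on $H/\epsilon$ can be made polylogarithmic by algorithms for $\ell_\infty$-contractions \cite{CLY,SF,Fearnley}. That regime is complementary to ours.

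\paragraph{Lower-bound techniques.} Our construction is a form of pointer chasing \cite{NW}. Its analysis combines a hybrid argument in the style of \cite{BBBV} with the Gaussian conditioning used for matrix-vector queries in \cite{SAR}.

\subsection{Notations}
We write $\Delta$ for a probability simplex and $[n]=\{1,\dots,n\}$. Inequalities, maxima and positive parts of vectors are entrywise, and a scalar stands for a constant vector. Let $\kl(p,q)=p\log(p/q)-p+q$ and $\KL yz=\sum_a\kl(y_a,z_a)$. For a nonzero vector $\omega\ge0$, let $\widehat\omega=\omega/\|\omega\|_1$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants.

\section{Algorithm and theory: the infinite-horizon setting}

\subsection{Problem formulation}

\paragraph{The game.} A game has finite state and action sets $\cS,\cA,\cB$, rewards $r(s,a,b)\in[0,1]$, a kernel $P(\cdot|s,a,b)$ and a discount $\gamma\in[0,1)$. Put $H=1/(1-\gamma)$. For stationary policies $\mu$ of the max player and $\nu$ of the min player, $V^{\mu,\nu}(s)$ is the expected discounted reward from $s$. The pair is an \emph{$\epsilon$-NE} if
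\[
\max_{s,\mu',\nu'}\big(V^{\mu',\nu}(s)-V^{\mu,\nu'}(s)\big)\le\epsilon .
\]

\paragraph{Iterations.} In one iteration a method chooses a pair $(\mu,\nu)$ and receives feedback at all states. We consider two kinds.
\begin{itemize}
\item \emph{Marginal feedback}, as in \cite{Wei,CCDX}. The method also chooses $V\in\mathbb R^{\cS}$. It receives $Q(s)\nu(s)$ and $Q(s)^\top\mu(s)$ for every $s$, where $Q=r+\gamma PV$.
\item \emph{Full feedback.} The method receives the rewards and the kernel of the Markov decision process obtained by fixing $\nu$, and those of the one obtained by fixing $\mu$.
\end{itemize}
Full feedback determines marginal feedback for every $V$. It also determines values, visitation distributions, policy gradients and best responses, with or without regularization. Our upper bounds use marginal feedback, and our lower bounds allow full feedback. Computation between iterations is exact and is not counted.

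\subsection{Algorithm design}

\paragraph{Stage games with variance slack.} We normalize values to $[0,1]$ and fix $0<\delta\le\lambda\le1/4$. Given $V\in[0,1]^{\cS}$, a state $s$ and a threshold $v\in[0,1]$, define
\[
M_v(a,b)=(1-\gamma)r(s,a,b)+\gamma\,\E V(s')-v,\qquad
\Gamma_v(a,b)=1-\gamma+\gamma\,\E\big[(V(s')-v)^2\big],
\]
where $s'\sim P(\cdot|s,a,b)$. Jensen's inequality gives $M_v(a,b)^2\le\Gamma_v(a,b)\le1$. We call $\mu\in\Delta(\cA)$ a \emph{lower certificate} at $v$, and $\nu\in\Delta(\cB)$ an \emph{upper certificate} at $v$, if respectively
\begin{equation}\label{cert}
(M_v+\lambda\Gamma_v)^\top\mu\ge-2\delta,\qquad (M_v-\lambda\Gamma_v)\nu\le2\delta .
\end{equation}
Thus a deviation may be more profitable if it has more variance. This is affordable because the total variance along a trajectory is bounded.

Let $N=|\cA|+|\cB|$ and
\[
A=\begin{pmatrix}0&M_v\\-M_v^\top&0\end{pmatrix},\qquad
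B=\begin{pmatrix}0&\Gamma_v\\ \Gamma_v^\top&0\end{pmatrix}.
\]
We look for $x$ in the simplex $\Delta\subset\mathbb R^N$ with
\begin{equation}\label{goal}
(A-\lambda B)x\le\delta .
\end{equation}
One of the two blocks of such an $x$ has mass at least $1/2$. After normalization, that block is a certificate.

For $x\ge0$, the products $Ax$ and $Bx$ cost three iterations of marginal feedback: use the normalized blocks of $x$ as policies, with the value vectors $0$, $V$ and $V^2$. All states do this in parallel, each with its own $x$ and $v$.

\paragraph{Solving \eqref{goal}.} Set
\[
L=\log(8N/\delta),\qquad \tau=(\lambda\delta)^{-1/2},\qquad
\alpha=\frac{\lambda\tau}{4L+5},\qquad J=\Big\lceil\frac{10L}{\delta\tau}\Big\rceil .
\]
The solver works in rounds. A round has an anchor $z\in\Delta$ and a weight vector $k\ge1$. It maintains a nondecreasing \emph{envelope} $u$ of its iterates and a model $\widehat A$ of $A$. Define
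\[
R(y)=\sum_ak_a\kl(y_a,z_a),\qquad D_u(y,x)=\sum_ak_a\kl(y_a+u_a,x_a+u_a),\qquad
\|X\|_u^2=\sum_{a,b}u_au_bX_{ab}^2 .
\]
Let $\mathcal C(u)$ be the set of skew-symmetric $X$ with $|X_{ab}|\le1$ for all $a,b$ and $\sum_bu_bX_{ab}^2\le(Bu)_a$ for all $a$. This set is closed and convex, and it contains $A$.

\medskip\noindent\textbf{Algorithm 1: one round, with input $(z,k)$.}
Start with $x=u=z$, $\omega=0$, $\widehat A=0$ and $m=0$. While $\|\omega\|_1<1$ and $\ip k{u-z}<5L$, perform the following step.
\begin{enumerate}
\item Put $\theta=\tau/(m+1)$ and query $Ax$. Find $w$ satisfying
\[
w=\arg\max_{y\in\Delta}\Big\{\theta\ip{Ax+\widehat A(w-x)}y-\tfrac\theta\tau R(y)-D_u(y,x)\Big\},
\]
which exists by Brouwer's theorem. Query $Aw$.
\item For $\beta\in[0,1]$, let $x^\beta$ attain the maximum in
\[
\varphi(\beta)=\max_{y\in\Delta}\Big\{\beta\theta\ip{Aw}y+\tfrac{\beta\theta}\tau\big(R(w)-R(y)\big)-D_u(y,x)\Big\}+\tfrac\beta2D_u(w,x).
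\]
If $\varphi(1)\le0$, take $\beta=1$ (a \emph{full} step). Otherwise take a root $\beta\in(0,1)$ of $\varphi$ and increase $m$ by one (a \emph{damped} step).
\item Add $(\beta\theta/\tau)w$ to $\omega$. Put $u'=\max\{u,\ x^\beta/20,\ \beta w/42\}$ and query $Bu'$.
\item Replace $\widehat A$ by its $\|\cdot\|_{u'}$-projection onto $\{X\in\mathcal C(u'):X(w-x)=Aw-Ax\}$.
\item Replace $(x,u)$ by $(x^\beta,u')$.
\end{enumerate}
Return $\omega$ and $G=\ip k{u-z}$.

\medskip\noindent\textbf{Algorithm 2: the stage solver.}
Let $\Delta'=\{y\in\Delta:y\ge e^{-L}\}$, let $z^1$ be uniform and let $\omega^0=0$. For $j=1,2,\dots$:
\begin{enumerate}
\item Run Algorithm 1 on $(z^j,\,1+\alpha B\omega^{j-1})$ to obtain $(\omega^j,G_j)$.
\item Query $B\omega^j$ and set
\begin{align*}
g^j&=\tau A\omega^j-4\alpha LB\omega^{j-1}-5\alpha B\omega^j,\\
z^{j+1}&=\arg\max_{y\in\Delta'}\{\ip{g^j}y-5\KL y{z^j}\},\\
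\Lambda_j&=\KL{z^{j+1}}{z^j}+\|\omega^j\|_1\KL{\widehat\omega^j}{z^j}+G_j+\alpha\ip{B\omega^j}{z^{j+1}}.
\end{align*}
\item If $j=J$ or $\sum_{i\le j}\Lambda_i\ge5L$, return the normalization of $\sum_{i\le j}\omega^i$.
\end{enumerate}

The \emph{vector variant} omits line 4 of Algorithm 1 and keeps $\widehat A=0$. It stores no matrices, and its steps consist of separable maximizations over a simplex and a scalar search.

\paragraph{The full method.} A \emph{backup} of $V$ bisects on $v$ at every state, calling Algorithm 2 at each threshold. Every $\mu$ is a lower certificate at $0$, and every $\nu$ is an upper certificate at $1$. After $\lceil\log_2(1/\delta)\rceil$ calls we therefore have a lower certificate $\mu(s)$ and an upper certificate $\nu(s)$ whose thresholds are at most $\delta$ apart. The new value $V^+(s)$ is their midpoint.

\medskip\noindent\textbf{Algorithm 3: discounted games.}
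Put $\lambda=\epsilon/(20H)$, $\delta=\lambda/H$, $t_*=\lceil H\log(1/\lambda)\rceil$ and $f_\pm(v)=v\pm2\lambda v^2$. Start with $V_0=1/2$ and uniform $\mu_0,\nu_0$. For $t\in[t_*]$, let $(V_t,\mu_t,\nu_t)$ be the backup of $V_{t-1}$. At each state $s$, output
\begin{itemize}
\item $\mu_t(s)$ for a $t\in\{0,\dots,t_*\}$ maximizing $f_+(V_t(s))-\gamma^t$;
\item $\nu_t(s)$ for a $t\in\{0,\dots,t_*\}$ minimizing $f_-(V_t(s))+\gamma^t$.
\end{itemize}

\subsection{Theoretical guarantees}

The following two theorems are our main results. They are proved in Appendices~\ref{A} and~\ref{B}. With the parameters of Algorithm 3, $L=\log(160NH^2/\epsilon)$.

\begin{theorem}\label{upper}
For $0<\epsilon\le H$, Algorithm 3 returns an $\epsilon$-NE after $O(H^{13/6}\epsilon^{-2/3}L^{10/3})$ iterations of marginal feedback. Its vector variant does so after $O(H^{5/2}\epsilon^{-1}L^{7/2})$ iterations.
\end{theorem}

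\begin{theorem}\label{lower}
There are absolute constants $c,C>0$ with the following property. Let $H\ge16$ and $0<\epsilon\le c\sqrt H$. For every randomized method that uses at most
\[
\frac{c\,H^{13/6}}{\epsilon^{2/3}\log^{5/3}(H/\epsilon)}
\]
iterations of full feedback, there is a game with $|\cS|,|\cA|,|\cB|\le(H/\epsilon)^C$ on which its output is an $\epsilon$-NE with probability at most $1/10$.
\end{theorem}

Three consequences are worth noting.
\begin{itemize}
\item \textbf{The single-agent rate is unattainable.} Taking $\epsilon$ constant shows that no dimension-free $\tO(H^2/\epsilon)$ guarantee is possible.
\item \textbf{Single loops cannot be faster.} In the worst case, no interleaving of actor and critic beats value iteration with our stage solver by more than logarithmic factors.
\item \textbf{Exact evaluation does not help.} Marginal and full feedback have the same complexity up to logarithmic factors.
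\end{itemize}

\begin{remark}[Last-iterate convergence]\label{last}
Since feedback is linear in each policy, the queried pairs can themselves be made to converge; compare \cite{CLWZ}. Run phases $p=1,2,\dots$ with accuracy $\epsilon_p=2^{-p}H$, and let $\pi$ be the output of phase $p$. In phase $p+1$, replace each query $\pi'$ by the two queries $\pi$ and $(1-\zeta)\pi+\zeta\pi'$, where $\zeta=2^{-p}/H$. Their answers determine the answer at $\pi'$. Perturbing one policy in this way changes values by at most $\zeta H^2$, so both queries are $3\epsilon_p$-NE. Hence, for every $\epsilon$ at once, all pairs queried after the number of iterations in Theorem~\ref{upper} are $\epsilon$-NE.
\end{remark}

\section{Algorithm and theory: the finite-horizon setting}

An episodic game has rewards $r_h\in[0,1]$ and kernels $P_h$ for $h\in[H]$, and policies may depend on $h$. An $\epsilon$-NE has duality gap at most $\epsilon$ at every step and state. One iteration gives feedback at all steps and states, with $Q_h=r_h+P_hV_{h+1}$ in the marginal case.

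The method again uses $\lambda=\epsilon/(20H)$, $\delta=\lambda/H$ and $V_0=1/2$. For $t=1,\dots,H$, it obtains $V_t$ by a backup of $V_{t-1}$, using the data of step $h=H-t+1$ and with $\gamma$ replaced by $1-1/t$. The certificates of this backup are the output policies at step $h$.

\begin{theorem}\label{epi}
Theorem~\ref{upper} holds for this method in episodic games, and Theorem~\ref{lower} holds for episodic games.
\end{theorem}

Remark~\ref{last} applies without change.

\section{Discussion}

We have determined the dimension-free iteration complexity of zero-sum Markov games, up to logarithmic factors, for $\epsilon\lesssim\sqrt H$. The optimal rate for larger $\epsilon$ remains open. Our method is symmetric, but it is nested-loop and centralized, and we count iterations rather than arithmetic operations. It would be valuable to reach the same rate with simple decentralized updates. We also do not know whether $H^{5/2}/\epsilon$ is optimal among methods that store only a few vectors per state.

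\appendix

\section{Analysis for the upper bounds}\label{A}

We use the standard three-point inequality. If $D$ is a Bregman divergence, $\psi$ is concave and $x^+$ maximizes $\psi-D(\cdot,x)$ on a convex set, then for every $y$ in that set,
\begin{equation}\label{three}
\psi(y)-D(y,x)+D(y,x^+)\le\psi(x^+)-D(x^+,x).
\end{equation}
We also use the elementary inequalities
\begin{equation}\label{elem}
\kl(p,q)\ge(\sqrt p-\sqrt q)^2,\qquad \kl(p,q)\ge(p/2-q)_+,\qquad (p-4q)_+\le\tfrac43(\sqrt p-\sqrt q)^2 .
\end{equation}

\paragraph{Key lemmas.} The following three lemmas are proved in Appendix~\ref{C}.

\begin{lemma}\label{length}
The root in Algorithm 1 exists whenever it is needed. Let $u$ be the envelope at the start of any step. The number of earlier steps in the round is
\[
O\Big(\big[\tau^2(u^\top Bu+\|u-z\|_1^2)\big]^{1/3}\Big).
\]
For the vector variant it is $O(\tau\sqrt{u^\top Bu})$. In particular, every round terminates.
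\end{lemma}

\begin{lemma}\label{regret}
The output of Algorithm 1 satisfies $\tau\ip{A\omega}y+\|\omega\|_1R(\widehat\omega)+G\le4R(y)$ for all $y\in\Delta$.
\end{lemma}

Define $(\mathcal T^\mu U)(s)=\min_b\E[(1-\gamma)r(s,a,b)+\gamma U(s')]$, where $a\sim\mu(s)$ and $s'\sim P(\cdot|s,a,b)$. Define $\mathcal T_\nu$ in the same way, with a maximum over $a$ and with $b\sim\nu(s)$.

\begin{lemma}\label{backup}
Let $e_0=5\delta+4\lambda(1-\gamma)$. A backup $(V^+,\mu,\nu)$ of $V$ satisfies
\[
f_+(V^+)\le\mathcal T^\mu f_+(V)+e_0,\qquad f_-(V^+)\ge\mathcal T_\nu f_-(V)-e_0 .
\]
\end{lemma}

The first two lemmas give the guarantee of the stage solver.

\begin{proposition}\label{solver}
Algorithm 2 solves \eqref{goal} with $O(L^{4/3}\sqrt{\lambda/\delta}\,\lambda^{-2/3})$ products. The vector variant solves it with $O(L^{3/2}/\sqrt{\lambda\delta})$ products.
\end{proposition}

\begin{proof}
\emph{Correctness.} Since $z^j\ge e^{-L}$, we have $\kl(y_a,z^j_a)\le Ly_a+z^j_a$ for $y\in\Delta$. Lemma~\ref{regret} therefore gives
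\[
\tau\ip{A\omega^j}y+\|\omega^j\|_1\KL{\widehat\omega^j}{z^j}+G_j\le4\KL y{z^j}+4\alpha\ip{B\omega^{j-1}}{Ly+z^j}.
\]
Apply this at $z^{j+1}$ and combine it with \eqref{three}. For every $y\in\Delta'$,
\[
\ip{g^j}y-5\KL y{z^j}+5\KL y{z^{j+1}}\le-\Lambda_j+4\alpha\ip{B\omega^{j-1}}{z^j}-4\alpha\ip{B\omega^j}{z^{j+1}} .
\]
Now sum over the rounds. Since $B\ge0$, $(4L+5)\alpha=\lambda\tau$ and $\KL y{z^1}\le L$,
\[
\tau\Big\langle(A-\lambda B)\sum_j\omega^j,\ y\Big\rangle\le5L-\sum_j\Lambda_j .
\]
If $\sum_j\Lambda_j\ge5L$, the right side is nonpositive. Otherwise there were $J$ rounds, each with $G_j<5L$ and hence $\|\omega^j\|_1\ge1$. In both cases the output $x$ satisfies $\ip{(A-\lambda B)x}y\le\delta/2$ on $\Delta'$.

Mixing any vertex of $\Delta$ with weight $\delta/8$ of the uniform distribution gives a point of $\Delta'$. The entries of $(A-\lambda B)x$ lie in $[-2,1]$, so each is at most $\delta/2+3\delta/8\le\delta$.

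\emph{Cost.} Put $\Lambda_0=1$ and $\Theta_j=\min\{G_j,5L\}+\Lambda_{j-1}$. The stopping rule gives $\sum_j\Theta_j\le16L$. Let $u$ be the envelope at the start of the last step of round $j$. Then
\[
\|u-z^j\|_1+\alpha\ip{B\omega^{j-1}}{u-z^j}\le\min\{G_j,5L\},
\]
and so $\alpha\ip{B\omega^{j-1}}u\le\Theta_j$. For $j\ge2$ we have $\|\omega^{j-1}\|_1\ge1$, because the solver did not stop earlier. By \eqref{elem},
\[
\|(z^j-4\omega^{j-1})_+\|_1\le\tfrac83\big(\KL{z^j}{z^{j-1}}+\KL{\widehat\omega^{j-1}}{z^{j-1}}\big)\le3\Lambda_{j-1}.
\]
The bound $3\Lambda_{j-1}$ also holds for $j=1$. Split $u=u_1+u_2$ with $u_1=\min\{u,4\omega^{j-1}\}$. Then $\|u_2\|_1\le3\Theta_j$, and
\begin{equation}\label{key}
u^\top Bu\le2u_1^\top Bu+\|u_2\|_1^2\le8\Theta_j/\alpha+9\Theta_j^2 .
\end{equation}
Let $\kappa=\sqrt{\lambda/\delta}$, so that $J\lesssim L\kappa$, $\alpha\gtrsim\kappa/L$ and $\tau=\kappa/\lambda$. By Lemma~\ref{length}, \eqref{key} and H\"older's inequality, the total number of steps is at most a constant times
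\[
J+\tau^{2/3}\big(J^{2/3}(L/\alpha)^{1/3}+J^{1/3}L^{2/3}\big)\lesssim L^{4/3}\kappa\lambda^{-2/3}.
\]
For the vector variant the corresponding bound is $J+\tau(\sqrt{JL/\alpha}+L)\lesssim L^{3/2}\tau$. Each step uses $O(1)$ products.
\end{proof}

\paragraph{Proof of Theorem~\ref{upper}.} The method makes $O(HL^2)$ sequential calls to Algorithm 2, with $\lambda/\delta=H$. Proposition~\ref{solver} gives the iteration counts.

For correctness, note that $e_0=9\delta$. Let $U_t=f_+(V_t)-\gamma^t$. Lemma~\ref{backup} gives $U_t\le\mathcal T^{\mu_t}U_{t-1}+9\delta$ for $t\ge1$. Since $U_0$ is a nonpositive constant, $U_0\le\mathcal T^{\mu_0}U_0$. By monotonicity, $U=\max_tU_t$ and the output $\mu$ satisfy $U\le\mathcal T^\mu U+9\delta$. Iterating the monotone $\gamma$-contraction $\mathcal T^\mu$ gives
\[
H^{-1}\min_{\nu'}V^{\mu,\nu'}\ge U-9\lambda\ge V_{t_*}-10\lambda,
\]
where we used $\gamma^{t_*}\le\lambda$. The symmetric argument applies to $f_-(V_t)+\gamma^t$, whose initial value is a constant at least $1$. It gives $H^{-1}\max_{\mu'}V^{\mu',\nu}\le V_{t_*}+10\lambda$. The duality gap is therefore at most $20\lambda H=\epsilon$.\qed

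\paragraph{Proof of the upper bounds in Theorem~\ref{epi}.} The iteration count is as before. Multiply Lemma~\ref{backup}, with $\gamma=1-1/t$, by $t$:
\[
tf_+(V_t(s))\le\min_b\E\big[r_h(s,a,b)+(t-1)f_+(V_{t-1}(s'))\big]+9\lambda .
\]
By induction, $\mu$ guarantees at least $tV_t-9\lambda t$ over the last $t$ steps. Likewise, $\nu$ concedes at most $tV_t+9\lambda t$. The gap is at most $18\lambda H\le\epsilon$.\qed

\section{Analysis for the lower bounds}\label{B}

One random game serves both settings. It is built in three stages. A \emph{cell} hides a pointer that takes about $T$ iterations to read. A \emph{network} chains $K$ cells inside one stage game. The game chains $I$ networks across states.

Notation in this appendix and in Appendix~\ref{D} is local. Set
\[
D=\lfloor H/2\rfloor,\quad I=\lfloor D/4\rfloor,\quad K=\lfloor\sqrt D\rfloor,\quad
\lambda=\frac{20\epsilon}H,\quad\delta=\frac\lambda D,\quad m=\lceil C_0\log(H/\epsilon)\rceil .
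\]
Let $\cV=\{\pm1\}^m$ and $n=2^m$, and fix an element $o\in\cV$. Let $T$ be the largest odd integer with
\[
\rho:=\frac1{2400\,T^{3/2}\sqrt{\log T}}\ge300m^2\lambda .
\]
We first choose the constant $C_0$ large, and then the constant $c$ of Theorem~\ref{lower} small. Since $H/\epsilon\ge\sqrt H/c$, this ensures
\[
H\le(H/\epsilon)^2,\qquad\lambda(K+1)\le1/4,\qquad5\le T\le1/\lambda,\qquad T\gtrsim\lambda^{-2/3}m^{-5/3}.
\]
The lemmas below are proved in Appendix~\ref{D}.

\paragraph{Cells.} A \emph{row} will be an action of the max player. A \emph{check} is a linear form in the masses placed on the rows.

Fix an orthogonal $T\times T$ matrix $U$ with entries bounded by $\sqrt{2/T}$, such as the discrete cosine transform. Let $\vartheta=1/(20\sqrt T)$. For an orthogonal matrix $O$ and a sign $\sigma$, the \emph{audit} of $(O,\sigma)$ has $2T$ rows, with masses $\mu^+,\mu^-\in\mathbb R_+^T$. Write $y=\mu^+-\mu^-$, and let $w$ be the total mass. The audit has $2T+1$ checks:
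\[
\pm\frac{\sqrt T}{6\sqrt{\log T}}\,[U(y-\sigma Oy)]_j\quad(j\in[T]),\qquad\qquad\frac{\ip{\mathbf 1}y-\vartheta w}2 .
\]

\begin{lemma}\label{audit}
There is a set of \emph{good} orthogonal matrices, of Haar measure at least $3/4$, for which all audit coefficients lie in $[-1,1]$ and the following hold.
\begin{enumerate}
\item[(a)] If $\sigma=\det O$, any total mass $w$ can be placed so that all checks are nonnegative.
\item[(b)] If $\sigma=-\det O$, every placement of total mass $w$ makes some check at most $-\rho w$.
\end{enumerate}
\end{lemma}

A \emph{cell} consists of $m$ independent Haar matrices, each conditioned to be good. Its \emph{label} is the vector of their determinants, an element of $\cV$.

\begin{lemma}\label{hide}
Suppose a procedure makes fewer than $T$ adaptive products with each matrix of a cell, counting products with its transpose, and then lists at most $q$ labels. The list contains the label of the cell with probability at most $qn^{-1/2}$.
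\end{lemma}

\paragraph{Networks.} A network has a cell at each position $(\ell,v)\in[K]\times\cV$. Its \emph{path} starts at $v_1=o$, and $v_{\ell+1}$ is the label of the cell at $(\ell,v_\ell)$. The network has three kinds of rows:
\begin{itemize}
\item an arc for each $(\ell,v,v')\in[K]\times\cV^2$, with mass $f(\ell,v,v')$;
\item an exit for each $v\in\cV$, with mass $g(v)$, which is either \emph{open} or \emph{closed};
\item for each position $(\ell,v)$, each $d\in[m]$ and each sign $\sigma$, the rows of the audit of the $d$th matrix of that cell with sign $\sigma$, with total mass $w(\ell,v,d,\sigma)$.
\end{itemize}
Put $\mathrm{out}(\ell,v)=\sum_{v'}f(\ell,v,v')$ for $\ell\le K$, and $\mathrm{out}(K+1,v)=g(v)$. Let $p$ be the total mass on the network, and let $K'=(m+1)K+1$. The checks are:
\begin{enumerate}
\item[(i)] $\mathrm{out}(1,o)-p/K'$;
\item[(ii)] $\mathrm{out}(\ell+1,v')-\sum_vf(\ell,v,v')$, for all $\ell\in[K]$ and $v'$;
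\item[(iii)] $w(\ell,v,d,\sigma)-\sum_{v':v'_d=\sigma}f(\ell,v,v')$, for all $\ell,v,d,\sigma$;
\item[(iv)] the checks of all audits;
\item[(v)] for each exit $v$, the form $-g(v)$ if it is closed and the zero form if it is open.
\end{enumerate}
Let $C_{ab}$ be the coefficient of row $a$ in check $b$. For checks (i)--(iii), put $W_{ab}=|C_{ab}|$. For checks (iv) and (v), let $W_{ab}$ be $1$ on the rows of the audit or exit concerned and $0$ elsewhere. Then $|C_{ab}|\le W_{ab}\le1$. The matrix $W$ depends neither on the cells nor on which exits are open.

\begin{lemma}\label{network}
If the exit $v_{K+1}$ is open, some distribution $\mu$ on the rows has $C^\top\mu\ge0$. If all exits are closed and $\mu\ge0$ has total mass at least $1/2$, some check $b$ has $[(C+\lambda W)^\top\mu]_b\le-\delta$.
\end{lemma}

\paragraph{The game.} The states are $(h,i,x)$ with $0\le h\le D$, $i\in[I]$ and $x\in\cV$, together with $(h,\mathrm{win})$ and $(h,\mathrm{lose})$. We call $i$ the \emph{layer}. We read $(h,0,x)$ as $(h,\mathrm{win})$ if $x=o$ and as $(h,\mathrm{lose})$ otherwise.

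The counter $h$ falls by one at each step until it reaches $0$, and win and lose are permanent. States with $h=0$ are absorbing. They have \emph{payoff} $1$ for win, $-1$ for lose and $0$ otherwise. Their reward is $(1+\text{payoff})/2$, and all other rewards are zero.

Each state $(h,i,x)$ with $h,i\ge1$ holds $n$ networks indexed by $\cV$. All cells in the game are independent. Set $p_0=p_I=o$, and draw pointers $p_1,\dots,p_{I-1}$ independently and uniformly from $\cV$. In each state $(h,i,p_i)$, open the exit at the end of the path of network $p_{i-1}$. All other exits are closed.

At $(h,i,x)$ the max player picks a row $a$ of some network $x'$. The min player has two kinds of actions.
\begin{itemize}
\item \emph{A check $b$ of some network.} If that network is $x'$, play moves to win with probability $(W_{ab}+C_{ab})/2$ and to lose with probability $(W_{ab}-C_{ab})/2$.
\item \emph{Advance except at $x''$}, where $x''\in\cV$. If $x'\ne x''$, play moves to $(h-1,i-1,x')$.
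\end{itemize}
In all remaining cases play moves to $(h-1,i,x)$. This defines the \emph{unperturbed} game.

Finally, we perturb the kernel slightly, so that a method cannot read many cells of one state at once. Let $\zeta=\delta/16$ and draw independent standard Gaussians $G_s(a,b)$. At each state $s$ that holds networks, with probability $\zeta$ the transition above is replaced by a move to win or lose, with respective probabilities $(1\pm G_s(a,b)/m)/2$. The game is \emph{valid} if all $|G_s(a,b)|\le m$. There are at most $n^7$ triples $(s,a,b)$, so the game is valid with probability at least $1-2n^7e^{-m^2/2}\ge0.99$.

\paragraph{Key lemmas.} Say that a policy $\mu$ \emph{finds the pointer} if, for some $h\in[D]$, it puts mass at least $1/2$ on network $p_{I-1}$ at the state $(h,I,o)$.

\begin{lemma}\label{value}
In the unperturbed game started at $(D,I,o)$, the max player can guarantee expected payoff at least $0$. A policy that does not find the pointer guarantees at most $-\lambda/2$.
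\end{lemma}

\begin{lemma}\label{chase}
Let $T'=\lfloor(T-1)/4\rfloor$ and $Q=(I-1)KT'$. The output of any method with at most $Q$ iterations of full feedback finds the pointer with probability at most $1/50$. Here the method is extended arbitrarily to feedback from invalid games.
\end{lemma}

\paragraph{Proof of Theorem~\ref{lower} and of the lower bound in Theorem~\ref{epi}.} In the discounted game, the value at $(D,I,o)$ is $\gamma^DH(1+\E[\text{payoff}])/2$, and $\gamma^D\ge1/2$. In the episodic game, we let the step index play the role of the counter, so that each network occurs at one step only. The value is then $(H-D)(1+\E[\text{payoff}])/2$. In both cases payoff differences are multiplied by at least $H/4$.

In a valid game, the perturbation changes any expected payoff by at most $2\zeta D=\lambda/8$. By Lemma~\ref{value}, a pair whose max policy does not find the pointer has duality gap at least
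\[
\frac H4\Big(\frac\lambda2-\frac\lambda4\Big)=\frac54\epsilon>\epsilon .
\]
By Lemma~\ref{chase}, the success probability conditioned on validity is below $1/10$. Hence it is below $1/10$ for some valid game. Finally, $Q\gtrsim H^{3/2}\lambda^{-2/3}m^{-5/3}$, which is the claimed bound, and the game has size $(H/\epsilon)^{O(1)}$.\qed

\section{Proof of key lemmas for the upper bounds}\label{C}

Throughout a round, $x\le20u$ holds at the start of every step.

\subsection{Proof of Lemma~\ref{length}}

Fix a step, and write $E=A-\widehat A$, $p=w-x$ and $q=x^\beta-x$. Applying \eqref{three} to the definition of $w$ gives
\[
\theta\ip{Ax+\widehat Ap}{x^\beta-w}+\tfrac\theta\tau\big(R(w)-R(x^\beta)\big)\le D_u(x^\beta,x)-D_u(x^\beta,w)-D_u(w,x).
\]
By skew-symmetry, $\ip{Aw}{x^\beta}=\ip{Ax+\widehat Ap}{x^\beta-w}+\ip{Ep}q$. Hence
\begin{equation}\label{phi}
\varphi(\beta)\le\beta\theta\ip{Ep}q-(1-\beta)D_u(x^\beta,x)-\beta D_u(x^\beta,w)-\tfrac\beta2D_u(w,x).
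\end{equation}
If $\varphi(1)>0$, then $p\ne0$. Since $q\to0$ as $\beta\to0$, inequality \eqref{phi} shows that $\varphi(\beta)<0$ for small $\beta>0$. The continuous function $\varphi$ therefore has a root in $(0,1)$.

\emph{A damped step exposes a large model error.} Consider the metric $\mathsf h(y,y')=\|\sqrt{y+u}-\sqrt{y'+u}\|_2$. By \eqref{elem}, $\mathsf h^2\le D_u$. Put $\mathsf h_p=\mathsf h(w,x)$ and $\mathsf h_q=\mathsf h(x^\beta,x)$. The triangle and Cauchy--Schwarz inequalities give $\mathsf h_q^2/5\le\mathsf h(x^\beta,w)^2+\mathsf h_p^2/4$. At a root, \eqref{phi} thus yields
\[
\beta\theta\ip{Ep}q\ge\mathsf h_q^2/5+\beta\mathsf h_p^2/4\ge\sqrt{\beta/5}\;\mathsf h_p\mathsf h_q .
\]
In particular $q\ne0$.

Write $|y|^2=\sum_ay_a^2/u'_a$. We have $x,x^\beta\le20u'$ and $w\le42u'/\beta$. The inequality $(s-t)^2\le2(s+t)(\sqrt s-\sqrt t)^2$ then gives $|q|^2\le84\mathsf h_q^2$ and $|p|^2\le128\mathsf h_p^2/\beta$. Since $5\cdot84\cdot128<232^2$,
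\begin{equation}\label{err}
\ip{Ep}q\ge\frac{|p|\,|q|}{232\,\theta}.
\end{equation}
Every matrix $X$ satisfies $\ip{Xp}q\le\|X\|_{u'}|p||q|$. The new model $\widehat A'$ has $(\widehat A'-\widehat A)p=Ep$. Therefore $\|\widehat A'-\widehat A\|_{u'}\ge1/(232\theta)$ in a damped step.

\emph{The total error is bounded.} In every step, projection onto a convex set containing $A$ gives
\[
\|A-\widehat A'\|_{u'}^2\le\|E\|_{u'}^2-\|\widehat A'-\widehat A\|_{u'}^2 .
\]
Put $d=u'-u\ge0$. Since both $A$ and $\widehat A$ lie in $\mathcal C(u)$,
\[
\|E\|_{u'}^2-\|E\|_u^2\le8d^\top Bu+4\|d\|_1^2\le4(u'^\top Bu'-u^\top Bu)+4\|d\|_1^2 .
\]
Initially $\|E\|_z^2\le z^\top Bz$, and the $i$th damped step has $\theta=\tau/i$. Summing up to the start of any step gives
\[
\sum_{i=1}^m\frac{i^2}{(232\tau)^2}\le4u^\top Bu+4\|u-z\|_1^2 .
\]
This bounds $m$ as claimed. In the vector variant $E=A$, and \eqref{err} for the $m$th damped step gives $m\le232\tau\sqrt{u^\top Bu}$.

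Each earlier full step added at least $1/(m+1)$ to $\|\omega\|_1$, which is still below $1$. Hence there were at most $m$ full steps. Termination follows because $\|u-z\|_1<5L$ at the start of every step.\qed

\subsection{Proof of Lemma~\ref{regret}}

Fix $y\in\Delta$. In each step, \eqref{three} and $\varphi(\beta)\le0$ give
\begin{equation}\label{step}
\beta\theta\ip{Aw}y+\tfrac{\beta\theta}\tau\big(R(w)-R(y)\big)+\tfrac\beta2D_u(w,x)\le D_u(y,x)-D_u(y,x^\beta).
\end{equation}
We bound the growth of the envelope using
\[
u'_a-u_a\le(\beta w_a/42-u_a)_++(x^\beta_a/20-u_a)_+ .
\]
By \eqref{elem} and $x\le20u$, we have $\kl(w_a+u_a,x_a+u_a)\ge(w_a-41u_a)_+/2$. The first term is therefore at most $\frac\beta{21}\kl(w_a+u_a,x_a+u_a)$.

For the second term, note that
\[
-\frac{d}{ds}\kl(y_a+s,x_a^\beta+s)=\varrho-1-\log\varrho\ge0,\qquad\varrho=\frac{y_a+s}{x^\beta_a+s}.
\]
If $y_a/2\le s\le x_a^\beta/20$, then $\varrho\le1/7$ and this expression exceeds $1$. Let $\ell_a$ be the length of $[u_a,u'_a]\cap[0,y_a/2]$. Integrating over $s\in[u_a,u'_a]$ and combining the two terms gives
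\[
\ip k{u'-u}\le\tfrac\beta2D_u(w,x)+D_u(y,x^\beta)-D_{u'}(y,x^\beta)+\ip k\ell .
\]
Add this to \eqref{step} and sum over the steps. The divergences telescope, and the initial one satisfies $D_z(y,z)\le R(y)$. The lengths $\ell_a$ sum to at most $(y_a/2-z_a)_+\le\kl(y_a,z_a)$. By convexity of $R$,
\[
\tau\ip{A\omega}y+\|\omega\|_1\big(R(\widehat\omega)-R(y)\big)+G\le2R(y).
\]
Since $\|\omega\|_1\le2$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{backup}}

Fix a state, a threshold $v$ and a distribution of actions, and let $\bar r$ be the mean reward. Expanding $f_\pm$ around $v$ gives
\[
\E[(1-\gamma)r+\gamma f_\pm(V(s'))]-f_\pm(v)=(1\pm4\lambda v)\E M_v\pm2\lambda\E\Gamma_v\pm2\lambda(1-\gamma)(v^2-2v\bar r-1).
\]
Here $1\pm4\lambda v\in[0,2]$ and $v^2-2v\bar r-1\in[-2,0]$.

For a lower certificate and any $b$, \eqref{cert} gives $\E M_v\ge-2\delta-\lambda\E\Gamma_v$. With the sign $+$, the right side is then at least $-4\delta-4\lambda(1-\gamma)$. For an upper certificate, any $a$ and the sign $-$, it is likewise at most $4\delta+4\lambda(1-\gamma)$. Finally, $f_\pm$ is $2$-Lipschitz on $[0,1]$, and $V^+(s)$ is within $\delta/2$ of both thresholds.\qed

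\section{Proof of key lemmas for the lower bounds}\label{D}

\subsection{Proof of Lemma~\ref{audit}}

Let $e=\mathbf 1/\sqrt T$, let $F$ be the reflection $y\mapsto y-2\ip eye$, and let $R=(\det O)O$. Since $T$ is odd, both $R$ and $-RF$ are Haar-distributed rotations, and each has a unit fixed vector. Call $O$ good if both of the following hold:
\begin{itemize}
\item the entries of $UO$ are bounded by $4\sqrt{(\log T)/T}$;
\item there are unit vectors $x=Rx$ and $x'=-RFx'$ with $\ip xe\ge\vartheta$ and $\ip{x'}e\ge\vartheta$.
\end{itemize}
A coordinate of a uniform unit vector exceeds $t$ in absolute value with probability at most $2\exp(-Tt^2/2)$, and its density is at most $\sqrt{T/(2\pi)}$. By invariance under conjugation, a uniformly chosen unit fixed vector of a Haar rotation is uniform on the sphere. So $O$ fails to be good with probability at most $2T^{-6}+2\vartheta\sqrt T\le1/4$. The first condition bounds the coefficients by $1$.

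For (a), take $y=wx/\sqrt T$. Then $y-\sigma Oy=0$ and $\ip{\mathbf 1}y\ge\vartheta w$. Since $\|y\|_1\le w$, this vector can be realized with total mass $w$.

For (b), suppose first that $\ip{\mathbf 1}y\le\vartheta w/2$. Then the last check is at most $-\vartheta w/4\le-\rho w$. Otherwise, use $R^\top x'=-Fx'$ to obtain
\[
\|y-\sigma Oy\|_2\ge\ip{x'}{y+Ry}=2\ip{x'}e\ip ey\ge\vartheta^2w/\sqrt T .
\]
Some coordinate of $U(y-\sigma Oy)$ then has magnitude at least $\vartheta^2w/T$. One of its two checks is at most $-\vartheta^2w/(6\sqrt{T\log T})=-\rho w$.\qed

\subsection{Proof of Lemma~\ref{hide}}

First let the matrices be unconditioned. A product $Oy$ reveals the action of $O$ on $y$, and a product $O^\top y$ reveals its action on $O^\top y$. By Haar invariance and induction on the products, the matrices remain independent given the answers. Moreover, each is uniform among the orthogonal matrices with a known restriction to a subspace of dimension less than $T$.

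Composing with a reflection that fixes this subspace preserves the conditional law and flips the determinant. So the label is conditionally uniform, and it is listed with probability at most $q2^{-m}$. Conditioning on goodness multiplies probabilities by at most $(4/3)^m$. Finally, $(2/3)^m\le n^{-1/2}$.\qed

\subsection{Proof of Lemma~\ref{network}}

For the first claim, put mass $1/K'$ on each of the $K$ arcs of the path and on its exit. Also put mass $1/K'$ on each of the $mK$ audits along the path whose sign equals the determinant, placed as in Lemma~\ref{audit}(a). All checks are then nonnegative.

For the second claim, suppose $(C+\lambda W)^\top\mu>-\delta$. By Lemma~\ref{audit}(b) and $\rho\ge2\lambda$, every audit with the wrong sign has mass at most $2\delta/\rho$. By (iii), the arcs leaving $(\ell,v_\ell)$ that disagree with $v_{\ell+1}$ in a given coordinate have total mass at most
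\[
\frac{(1+\lambda)2\delta/\rho+\delta}{1-\lambda}\le\frac{8\delta}\rho .
\]
Let $\phi_\ell=\mathrm{out}(\ell,v_\ell)$. The arc $(\ell,v_\ell,v_{\ell+1})$ thus carries at least $\phi_\ell-8m\delta/\rho$. Checks (i), (ii) and (v) give, respectively,
\[
\phi_1\ge\frac{1-2\lambda}{2K'}-\delta,\qquad
\phi_{\ell+1}\ge(1-2\lambda)\phi_\ell-\frac{9m\delta}\rho,\qquad
\phi_{K+1}\le2\delta .
\]
Since $(1-2\lambda)^{K+1}\ge1/2$, these imply $1/(4K')\le22Km\delta/\rho$. As $K'\le3mK$, we get $\rho\le264m^2K^2\delta\le264m^2\lambda$. This contradicts the choice of $T$.\qed

\subsection{Proof of Lemma~\ref{value}}

At each state $(h,i,p_i)$, let the max player use the distribution of Lemma~\ref{network} on network $p_{i-1}$. Against a check, win is at least as likely as lose. An advance leads to another state of the form $(h-1,i',p_{i'})$, which is a win if $i'=0$. The expected payoff is therefore nonnegative.

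Now fix a policy $\mu$ that does not find the pointer. Let $Y(h,i,x)$ be its expected payoff against a best response. Call $(i,x)$ \emph{bad} if $x\ne p_i$ or $(i,x)=(I,o)$. We show by induction on $h$ that
\[
Y(h,i,x)\le\delta(2i-h)\quad\text{for every bad }(i,x).
\]
This is clear if $h=0$ or $i=0$. Otherwise put $\psi=\delta(2i-h+1)$, so that $\psi\ge-\lambda$. There are two cases.

\emph{The mass on network $p_{i-1}$ is at least $1/2$.} Then $x\ne p_i$, because $\mu$ does not find the pointer. So all exits at this state are closed. The min player uses the check $b$ given by Lemma~\ref{network}. Write $a=[C^\top\mu]_b$ and $\beta=[W^\top\mu]_b$. Then
\[
Y(h,i,x)\le a+(1-\beta)\psi\le\psi+a+\lambda\beta\le\psi-\delta .
\]

\emph{That mass is less than $1/2$.} The min player advances except at $p_{i-1}$. With probability at least $1/2$, play reaches a bad pair in layer $i-1$, where the bound is $\psi-2\delta$. Otherwise the pair is unchanged and the bound is $\psi$. Again $Y(h,i,x)\le\psi-\delta$.

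This completes the induction, and gives $Y(D,I,o)\le\delta(2I-D)\le-\lambda/2$.\qed

\subsection{Proof of Lemma~\ref{chase}}

By fixing its random seed, we may assume that the method is deterministic and uses exactly $Q$ iterations. Let $C_s$ collect the check coefficients at state $s$, padded with zeros. The rewards, the total probability of win or lose, and all other transition probabilities are known in advance. Full feedback is therefore a known function of the queries and of the products $X_s\nu(s)$ and $X_s^\top\mu(s)$, where
\[
X_s=(1-\zeta)C_s+\xi G_s,\qquad\xi=\zeta/m .
\]
We call the sequence of these products the \emph{transcript}.

\paragraph{Step 1: the law of the feedback.} Fix the matrices $C_s$. At a given state, let $\Pi_t$ and $\Pi'_t$ project onto the spans of the two players' first $t$ queries. The transcript reveals exactly the orthogonal projection of $X_s$ onto
\[
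\mathcal E_t=\{Y:\Pi_t^\perp Y\Pi_t'^\perp=0\}.
\]
The space $\mathcal E_t$ is determined by the first $t-1$ answers. By rotational invariance of the Gaussian law and induction on $t$, the unrevealed components of the $G_s$ remain independent standard Gaussians.

Thus, given the past, iteration $t$ reveals the projection of $(1-\zeta)C_s$ onto $\mathcal E_t\ominus\mathcal E_{t-1}$, plus fresh isotropic noise of variance $\xi^2$. We call this rule the \emph{answer law} of $(C_s)$. It can be simulated with one product with $C_s$ and one with $C_s^\top$, applied to the components of the new queries orthogonal to the old ones.

\paragraph{Step 2: unexposed blocks are invisible.} A \emph{block} consists either of the rows and checks of all audits of one cell, or of one exit and its check (v). Distinct blocks of a state share no rows and no checks. The \emph{exposure} of a block at time $t$ is the sum of $(\Pi_t)_{aa}$ over its rows plus the sum of $(\Pi'_t)_{bb}$ over its checks. Set
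\[
J=I(K+1),\qquad\eta=\frac1{100J^2},\qquad b_0=7mT,\qquad\chi=\frac{\xi^2\eta^2}{Db_0^2},\qquad q=\frac{2Q}\chi .
\]
Call a block \emph{exposed} if its exposure is at least $\chi$. The two projections have total trace at most $2Q$, so each state has at most $q$ exposed blocks. We have $Dq/\eta\le m^4(H/\epsilon)^{O(1)}$, with an exponent independent of $C_0$. Hence, for $C_0$ large,
\begin{equation}\label{large}
Dq\,n^{-1/2}\le\eta .
\end{equation}

Consider two instances that differ only in $D$ blocks, lying in distinct states. The difference $Y$ on one block has $\|Y\|_F\le b_0$. While that block is unexposed, the projection of $Y$ onto $\mathcal E_t$ has squared norm at most
\[
\|\Pi_tY\|_F^2+\|Y\Pi'_t\|_F^2\le b_0^2\chi .
\]
Stop the interaction just before answering a query that exposes one of the $D$ blocks. By Step 1 and the chain rule, the stopped transcripts have KL divergence at most $Db_0^2\chi/(2\xi^2)=\eta^2/2$. Pinsker's inequality and a coupling of the stopped transcripts give
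\begin{equation}\label{tv}
\mathrm{TV}(\text{transcripts up to time }t)\le\eta+\Pr[\text{one of the }D\text{ blocks is exposed at time }t],
\end{equation}
where the probability is taken in the first instance.

\paragraph{Step 3: hybrid instances.} Enumerate the pairs $(i,\ell)\in[I]\times[K+1]$ lexicographically as $j=1,\dots,J$. Draw the following independently: the pointers; a background array of cells, with all exits closed; and extra cells $Z_{j,h}$ for all $h\in[D]$ and all $j=(i,\ell)$ with $\ell\le K$. Let $\Omega$ denote all these draws.

Modification $j=(i,\ell)$ acts, for every $h$, on network $p_{i-1}$ of state $(h,i,p_i)$.
\begin{itemize}
\item If $\ell\le K$, it overwrites the cell at position $(\ell,v_\ell)$ of the current path with $Z_{j,h}$.
\item If $\ell=K+1$, it opens the exit $v_{K+1}$.
\end{itemize}
Let $\cI_j$ be the instance after the first $j$ modifications. Each overwritten position is determined by the pointers and by earlier levels. So in every $\cI_j$ the cells are independent of each other and of the pointers. This has two consequences. First, $\cI_J$ has the law of our game. Second,
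\begin{equation}\label{indep}
\text{for }j=(i,K)\text{ with }i<I,\text{ the pointer }p_i\text{ is independent of }(\cI_j,p_{i+1}),
\end{equation}
because only exits in layers below $i$ have been opened.

Let $t_j$ be the minimum of $Q$ and $T'$ times the number of modifications among $1,\dots,j$ that overwrite cells. For $0\le j<J$, let $d_j$ be the total variation distance between the laws of
\[
(\Omega,\ \text{transcript up to time }t_j)
\]
under $\cI_j$ and under $\cI_{j+1}$. Then $d_0=0$. Let $E_j$ be the event that some block changed by modification $j+1$ is exposed at time $t_j$. Applying \eqref{tv} conditionally on $\Omega$ gives $d_j\le\eta+\Pr_{\cI_j}[E_j]$. We claim that for $j\ge1$,
\begin{equation}\label{claim}
\Pr\nolimits_{\cI_j}[E_j]\le d_{j-1}+\eta .
\end{equation}

\emph{Case $j=(i,\ell)$ with $\ell\le K$.} Consider a spliced experiment. It uses the answer law of $\cI_{j-1}$ until time $t_{j-1}$, and that of $\cI_j$ afterwards. Its law is within $d_{j-1}$ of the experiment under $\cI_j$.

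Fix $h$. Condition on the background, the pointers, and all extra cells used in modifications $1,\dots,j$ except $Z_{j,h}$. These data are independent of $Z_{j,h}$. They determine $\cI_{j-1}$, the position of $Z_{j,h}$, and the rest of $\cI_j$.

By Step 1, the spliced transcript can be generated with at most $4T'<T$ products with each matrix of $Z_{j,h}$. Indeed, there are at most $T'$ iterations after time $t_{j-1}$. Each needs one product on each side for each of the matrix's two audits.

In state $(h,i,p_i)$, the block changed by modification $j+1$ is indexed by the label of $Z_{j,h}$. That state has at most $q$ exposed blocks. By Lemma~\ref{hide}, this block is among them with probability at most $qn^{-1/2}$. A union bound over $h$ and \eqref{large} prove \eqref{claim}.

\emph{Case $j=(i,K+1)$ with $i<I$.} Here $t_j=t_{j-1}$, so we may replace $\cI_j$ by $\cI_{j-1}$ at a cost of $d_{j-1}$. Modification $j+1$ changes the first cell of network $p_i$ in each state $(h,i+1,p_{i+1})$. By \eqref{indep}, each of these blocks is exposed with probability at most $q/n$. A union bound and \eqref{large} again prove \eqref{claim}.

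\paragraph{Step 4: conclusion.} It follows that $d_j\le2j\eta$, and hence $\sum_{j<J}d_j\le1/100$. Let $j_*=(I-1,K)$. Since $t_j=Q$ for all $j\ge j_*$, the joint laws of $\Omega$ and the output under $\cI_{j_*}$ and under $\cI_J$ are within $1/100$.

Under $\cI_{j_*}$, the output is independent of $p_{I-1}$ by \eqref{indep}. It gives mass at least $1/2$ to at most two networks at each state $(h,I,o)$. So in our game it finds the pointer with probability at most $2D/n+1/100\le1/50$.\qed

\end{document}
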